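\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Simultaneous packing and covering in $\ell_p$]
{Simultaneous packing and covering in $\ell_p$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Swanepoel's theorem that the
simultaneous packing and covering constant of $\ell_p$ ($1\leq p<\infty$)
equals $2^{1-1/p}$. By using the covering property twice, we obtain the lower
bound without the packing theorem of Burlak, Rankin and Robertson. An optimal
packing is selected greedily from a single fixed sequence.
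\end{abstract}

\maketitle

\section{Introduction}
The simultaneous packing and covering constant measures how much the balls of
a well-chosen packing have to be inflated before they cover the space. It goes
back to Rogers \cite{Rogers}, and Zong \cite{Zong} surveys the
finite-dimensional theory. Swanepoel \cite{Swanepoel} determined the constant
for $\ell_p$, building on a construction of Klee \cite{Klee} in non-separable
spaces. De Bernardi, Russo and Somaglia \cite{DRS} later found a shorter
construction, in which the centers even form a group, and together with Sezgek
\cite{DRSS} they treated many other Banach spaces.

The earlier proofs of the lower bound that we know of all have two stages. The
first finds infinitely many centers in a ball whose radius barely exceeds the
covering radius. Swanepoel does this directly, while Casini, Papini and Zanco
use Corson's theorem on locally finite coverings (see
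\cite[Section~2.3]{DRSS} for an account and an extension of their argument).
The second stage is the theorem of Burlak, Rankin and Robertson \cite{BRR} on
infinite packings inside a ball, which says that the Kottman constant of
$\ell_p$ is $2^{1/p}$. That theorem needs a sliding hump argument of its own.

In this note we neither use nor reprove the theorem of \cite{BRR}. Its purpose
in those proofs is to find two close terms in a sequence of centers. Since the
inflated balls cover the whole space, there is an easier way to find two close
centers: cover the coordinatewise limit of the sequence, and compare the
sequence with the one center so obtained.

\section{The packing and covering constant}
Let $X$ be a normed space. Following \cite{Swanepoel}, we call $P\subseteq X$
\emph{$\alpha$-dispersed} if $\norm{a-b}>\alpha$ whenever $a,b\in P$ are
distinct. Thus the closed unit balls centered at the points of $P$ are
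pairwise disjoint exactly when $P$ is $2$-dispersed, and then $P$ is called a
\emph{$1$-packing}. The \emph{covering radius} $R(P)\in[0,\infty]$ is the
infimum of all $R$ for which the closed balls of radius $R$ centered at the
points of $P$ cover $X$. In other words,
\begin{equation}\label{radius}
R(P)=\sup_{x\in X}\dist(x,P).
\end{equation}

\begin{definition}
The infimum of $R(P)$ over all $1$-packings $P\subseteq X$ is denoted by
$\gamma(X)$ and called the \emph{simultaneous packing and covering constant}
of $X$.
\end{definition}

\section{The main theorem}
From now on $1\leq p<\infty$, and $X=\ell_p$ consists of the real sequences
$x=(x(i))_{i\in\N}$ for which
$\norm{x}:=\bigl(\sum_i\abs{x(i)}^p\bigr)^{1/p}$ is finite. We write
$e_1,e_2,\dots$ for the standard unit vectors.

\begin{theorem}[Swanepoel]
If $1\leq p<\infty$, then $\gamma(\ell_p)=2^{1-1/p}$, and this value is
attained by some $1$-packing.
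\end{theorem}

Dilation by $2^{1-1/p}$ maps the $2^{1/p}$-dispersed sets onto the
$1$-packings, and multiplies covering radii by $2^{1-1/p}$. The theorem
therefore says that the least covering radius of a $2^{1/p}$-dispersed set is
$1$. This is the content of Propositions~\ref{lower} and~\ref{upper}.

In Section~\ref{sec:lower}, the opening move of perturbing an almost deepest
hole by $\delta e_n$ is taken from \cite{Swanepoel}, and cutting a vector into
a head and a tail is standard. The step that we believe to be new is the
choice of the center $b$. Section~\ref{sec:upper} is a pared-down form of the
construction in \cite[Theorem~3.1 and Corollary~3.4]{DRS}. The idea of adding
an unused unit vector is Klee's \cite{Klee}, and that of treating a dense set
one point at a time appears in \cite{DRS}. As we do not need a group, we can
fix all candidate centers in advance and check a single identity.

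\section{The lower bound}\label{sec:lower}
\begin{proposition}\label{lower}
Every $2^{1/p}$-dispersed set $P\subseteq\ell_p$ satisfies $R(P)\geq 1$.
\end{proposition}
\begin{proof}
We may assume that $R:=R(P)$ is finite. Let $\delta>0$. By \eqref{radius},
some point $c$ has $\dist(c,P)^p+\delta^p>R^p$, and after a translation $c=0$.

For each $n$ choose $a_n\in P$ with $\norm{a_n-\delta e_n}<R+\delta/n$. Then
$\norm{a_n}<R+2\delta$, so a subsequence of $(a_n)$ converges in every
coordinate. From now on $n$ runs through the indices of this subsequence. Its
limit $a$ lies in $\ell_p$, since every partial sum of $\sum_i\abs{a(i)}^p$ is
at most $(R+2\delta)^p$. Hence we can choose $b\in P$ with
$\norm{a-b}<R+\delta$. Since $b(n)\to0$,
\[
\norm{b-\delta e_n}^p=\norm{b}^p-\abs{b(n)}^p+\abs{b(n)-\delta}^p
\longrightarrow\norm{b}^p+\delta^p>R^p.
\]
Comparing this with the choice of $a_n$, we see that $a_n\neq b$ for all large
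$n$.

Split each vector as $x=x'+x''$, where $x'$ retains the first $N$ coordinates
and $x''$ the others, with $N$ fixed so that $\norm{b''}<\delta$. Then
$a_n'\to a'$ in norm, so for all large $n$,
\[
\norm{a_n'-b'}<R+\delta
\qquad\text{and}\qquad
\norm{a_n''-b''}\leq\norm{a_n}+\norm{b''}<R+3\delta.
\]
As $a_n$ and $b$ are distinct points of $P$, it follows that
\[
2<\norm{a_n-b}^p<(R+\delta)^p+(R+3\delta)^p.
\]
Since $\delta>0$ was arbitrary, $2\leq 2R^p$.
\end{proof}

\section{Selecting an optimal packing}\label{sec:upper}
\begin{proposition}\label{upper}
Some $2^{1/p}$-dispersed set $P\subseteq\ell_p$ satisfies $R(P)\leq1$.
\end{proposition}
\begin{proof}
List the finitely supported rational sequences as $x_1,x_2,\dots$. Choose
positive integers $k_1<k_2<\cdots$ such that $x_n(i)=0$ for all $i\geq k_n$,
and put $y_n:=x_n+e_{k_n}$. If $m<n$, then both $x_n$ and $y_m$ vanish in
position $k_n$, so
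\begin{equation}\label{identity}
\norm{y_n-y_m}^p=1+\norm{x_n-y_m}^p.
\end{equation}
Go through $y_1,y_2,\dots$ in order, and keep a term exactly when its distance
to every previously kept term exceeds $2^{1/p}$. The set $P$ of kept terms is
$2^{1/p}$-dispersed by construction.

If $y_n$ is kept, then $\dist(x_n,P)\leq\norm{x_n-y_n}=1$. If not, then
$\norm{y_n-y_m}^p\leq2$ for some kept $y_m$ with $m<n$, and \eqref{identity}
gives $\norm{x_n-y_m}\leq1$. Thus the continuous function $\dist(\cdot,P)$ is
at most $1$ on the dense set $\{x_n:n\in\N\}$, and hence on all of $\ell_p$.
\end{proof}

\end{document}
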